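# Global rigidity of Thurston's Euclidean sphere packings on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that a tangential sphere packing on a closed triangulated 3-manifold is determined by its combinatorial scalar curvature. We extend the Euclidean case of this theorem to spheres meeting at arbitrary prescribed angles in $[0,\pi/2]$. This proves a conjecture of He and Xu, in a stronger form. We show that the curvature sign condition in the conjecture cannot be dropped. We also show that the edge curvatures determine the packing up to scaling, with no sign condition.

## 1. Introduction

Let $(M,\mathcal T)$ be a closed connected triangulated 3-manifold with vertex set $V$. Fix an intersection angle $\Phi_{ij}\in[0,\pi/2]$ for each edge, and put $\eta_{ij}=\cos\Phi_{ij}$. For radii $r\in\mathbb R^V_{>0}$ define
$$\ell_{ij}(r)=\sqrt{r_i^2+r_j^2+2\eta_{ij}r_ir_j},\qquad u_{ij}(r)=\frac{\partial \ell_{ij}}{\partial r_i}=\frac{r_i+\eta_{ij}r_j}{\ell_{ij}}\in(0,1].$$
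We call $r$ a *packing* if these lengths make every tetrahedron a nondegenerate Euclidean tetrahedron. Write $\beta_{e,T}$ for the dihedral angles. The edge (or Ricci) curvature and the scalar curvature are [G2, HX]
$$K_e=2\pi-\sum_{T\supset e}\beta_{e,T},\qquad K_i=\sum_{j\sim i}K_{ij}\,u_{ij}.$$
When $\Phi\equiv0$, the spheres are tangent and $K_i$ is the solid angle deficit of Cooper and Rivin [CR].

### Previous results

For $\Phi\equiv0$, local rigidity is due to Cooper, Rivin and Glickenstein [CR, G1]. Xu [X] proved global rigidity: the $K_i$ determine $r$ up to scaling. He also treated hyperbolic background geometry and the $\alpha$-curvatures $K_i/r_i^\alpha$. He, Hu and Lei [HHL] study tangential packings in other background geometries.

For nonzero angles, the best results I know are those of He and Xu [HX]. They assume that $\Phi$ is constant, or that $\Phi_{ij}+\Phi_{jp}+\Phi_{pi}>\pi$ on every face. They prove infinitesimal rigidity for the edge curvatures. They also prove local rigidity for the scalar curvature near any packing satisfying
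$$K_e(r)\sin^2\Phi_e\ge0\quad\text{for all edges }e.\tag{1}$$
They conjecture [HX, Conjecture 1] that, for every $\Phi$, the scalar curvature determines the packing up to scaling among packings satisfying (1). He, Xu and Zheng [HXZ] recently obtained the corresponding local results in hyperbolic background geometry.

### New results

**Theorem A.** *Let $\Phi$ be arbitrary with values in $[0,\pi/2]$, and let $r,r'$ be packings.*

*(a) If $r$ satisfies (1) and $K_i(r')\le K_i(r)$ for all vertices $i$, then $r'$ is a multiple of $r$.*

*(b) If $K_e(r')\le K_e(r)$ for all edges $e$, then $r'$ is a multiple of $r$.*

*(c) Suppose $r$ and $r'$ satisfy (1) and have the same $\alpha$-curvature $\bar R$, with $\alpha\bar R\le0$. Then $r'$ is a multiple of $r$, and $r'=r$ unless $\alpha\bar R\equiv0$.*

*(d) If $r$ satisfies (1), then the scalar curvature map is injective up to scaling on a neighbourhood of $r$.*

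Part (a) proves the He–Xu conjecture. It is stronger in two ways: $r'$ need not satisfy (1), and an inequality of curvatures suffices. Part (b) makes the infinitesimal theorem of [HX] global, and all four parts remove its restrictions on $\Phi$.

For $\Phi\equiv0$, condition (1) is empty, so (a) and (c) contain Xu's Euclidean theorems. The proof does not use them. Hyperbolic background geometry is not treated here.

**Proposition B.** *There is a triangulation of $S^3$ with $\Phi\equiv\pi/2$ carrying two non-proportional packings with the same scalar curvature. Thus (1) cannot be omitted from (a).*

Theorem A rests on an inequality for a single tetrahedron.

**Theorem C.** *Fix $\eta_{ij}\in[0,1]$ for $1\le i<j\le4$. If $r,r'\in\mathbb R^4_{>0}$ both give nondegenerate tetrahedra, then*
$$D(r,r'):=\sum_e\bigl(\beta_e(r)-\beta_e(r')\bigr)\ell_e(r')\ \ge\ 0,\tag{2}$$
*with equality only if $r'$ is a multiple of $r$.*

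The difficulty is that the radical centre of the four spheres can lie outside the tetrahedron. The variation formula for the angles then has a coefficient of the wrong sign. We deal with this by cutting the tetrahedron along an altitude and allowing a cone angle around it.

The radical centre and the variation formulas come from Glickenstein [G2]. The auxiliary cone edge is in the spirit of Bobenko and Izmestiev [BI]. Besides linear algebra, we use only the Schläfli formula $\sum_e\ell_e\,d\beta_e=0$ for Euclidean tetrahedra.

## 2. Theorem C implies Theorem A(a)–(c)

Each $\ell_{ij}$ is convex and homogeneous of degree one, and it is linear when $\Phi_{ij}=0$. Hence
$$\varepsilon_{ij}:=\ell_{ij}(r')-u_{ij}(r)r_i'-u_{ji}(r)r_j'\ge0,$$
with equality when $\Phi_{ij}=0$. By the definitions,
$$\sum_e\bigl(K_e(r')-K_e(r)\bigr)\ell_e(r')=\sum_TD_T(r,r').$$
By Theorem C and connectedness, the right side is positive unless $r$ and $r'$ are proportional. This proves (b).

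Euler's identity gives $\sum_iK_i(r')r_i'=\sum_eK_e(r')\ell_e(r')$. Therefore
$$\sum_i\bigl(K_i(r')-K_i(r)\bigr)r_i'=\sum_TD_T(r,r')+\sum_eK_e(r)\varepsilon_e.\tag{3}$$
The last sum is nonnegative under (1), which proves (a).

For (c), add (3) to the same identity with $r$ and $r'$ exchanged. The left side becomes $\sum_i\bar R_i\,((r_i')^\alpha-r_i^\alpha)(r_i'-r_i)\le0$, so $r'=\lambda r$. Since $K$ is scale invariant, $\bar R_i(\lambda^\alpha-1)=0$ for all $i$. ∎

## 3. Centres and variations

Throughout, $k_i=1/r_i$. Signed distances to facets are positive on the inner side.

### Algebra

Consider a Euclidean simplex with vertices $x_i$, $i\in I$, and a symmetric matrix $G_I$ such that
$$|x_i-x_j|^2=G_{ii}r_i^2+G_{jj}r_j^2-2G_{ij}r_ir_j.$$
Its *centre* $c$ is the point of its affine span at which $|c-x_i|^2-G_{ii}r_i^2$ is independent of $i$. The centre of a face is the orthogonal projection of $c$ to that face. Put
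$$N=\operatorname{adj}(G_I)k_I,\qquad Q_I=k_I\cdot N.$$

Model the simplex by the points $r_ie_i$ in $\mathbb R^I$ with the bilinear form $G_I$. The Gram determinant of the edge vectors at a vertex is $Q_I\prod r_i^2$. The centre is $N/Q_I$, because this point lies in the affine span and has the same product with every $r_ie_i$. Its barycentric coordinates are $k_jN_j/Q_I$. So for the facet $J=I\setminus\{j\}$,
$$\operatorname{dist}(x_j,J)=r_j\sqrt{Q_I/Q_J},\qquad \text{signed }\operatorname{dist}(c,J)=\frac{N_j}{\sqrt{Q_IQ_J}}.\tag{4}$$
The Schur complement formula gives the polynomial identity
$$\det(G_J)\,Q_I=\det(G_I)\,Q_J+N_j^2.\tag{5}$$

For our tetrahedra, $G_{ii}=1$ and $G_{ij}=-\eta_{ij}$. We call $\eta$ *generic* if every $\eta_{ij}$ lies in $(0,1)$.

The centre of the edge $ij$ lies at distance $d_{ij}=r_iu_{ij}>0$ from $x_i$. In particular, no centre is a vertex.

For a triangle $F=ijp$, the entries of $\operatorname{adj}(G_F)$ have the forms $1-\eta_{ij}^2$ and $\eta_{ij}+\eta_{ip}\eta_{jp}$. They are nonnegative and not all zero. Thus $F$ is nondegenerate for all radii, and the signed distances $h_{F,e}$ from its centre to its edges are nonnegative. At least two of them are positive, and all three are positive for generic $\eta$. If $\gamma$ is the angle of $F$ at $i$, then
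$$d_{ip}-d_{ij}\cos\gamma=h_{F,ij}\sin\gamma\ge0.\tag{6}$$

### Variations

Let $G$ have unit diagonal and arbitrary fixed off-diagonal entries. Vary the radii by $\dot r_i=f_ir_i$. Extend $f$ affinely to the simplex, and write $\nabla_Ff$ for its gradient along a face $F$.

The velocities $\dot x_i=f_i(x_i-c)$ give the correct rates $\dot\ell_{ij}=d_{ij}f_i+d_{ji}f_j$. A simplex is infinitesimally rigid, so after a time-dependent isometry we may assume that the vertices move in this way.

Let $n$ be the outer unit normal of a facet $F$ at signed distance $h$ from $c$. Differentiating $\langle n,x_i-x_j\rangle=0$ for $i,j\in F$ gives
$$\dot n=-h\,\nabla_Ff.\tag{7}$$

In a tetrahedron, let $h_F$ be the signed distance from $c$ to the face $F$. Let $\nu_{F,e}$ be the outer unit normal to the edge $e$ within $F$. If $F$ and $F'$ meet at $e$, then $n_{F'}=-\cos\beta_e\,n_F+\sin\beta_e\,\nu_{F,e}$. Differentiating $\cos\beta_e=-\langle n_F,n_{F'}\rangle$ now gives
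$$\dot\beta_e=-\sum_{F\supset e}h_F\langle\nabla_Ff,\nu_{F,e}\rangle.\tag{8}$$

By the *segment from $r'$ to $r$* we mean the path $r(t)$ with $k(t)=(1-t)k'+tk$, $0\le t\le1$. Along it,
$$\dot f_i=f_i^2,\qquad tf_i=r_i(t)/r_i'-1.$$

**Lemma 1.** *Along this segment, every triangle $F$ with $\eta_{ij}\in[0,1]$ satisfies*
$$J_F(t):=-\sum_{e\subset F}\ell_e(r')\langle\nabla_Ff,\nu_{F,e}\rangle\ge0.$$
*The inequality is strict for $t>0$ unless $r$ and $r'$ are proportional on $F$.*

*Proof.* Move the triangle in its plane by $\dot x_i=f_i(x_i-c)$, where $c$ is its centre. Put $v=\nabla_Ff$. Differentiating $f_i-f_j=\langle v,x_i-x_j\rangle$ gives
$$f_i^2-f_j^2=\langle\dot v,x_i-x_j\rangle+f_i(f_i-f(c))-f_j(f_j-f(c)).$$
Hence $\dot v=f(c)v$, and $v(t)=\lambda(t)v(0)$ with $\lambda>0$.

We have $J_F(0)=0$, because $\sum_e\ell_e\nu_{F,e}=0$ in any triangle. Let $\mathbf t_e$ be a unit vector along $e$. By (7),
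$$\frac{d}{dt}\frac{J_F}{\lambda}=\lambda\sum_{e\subset F}\ell_e(r')\,h_{F,e}\,\langle v(0),\mathbf t_e\rangle^2\ge0.$$
At least two of the $h_{F,e}$ are positive, so this is positive unless $v(0)=0$. That happens exactly when $r$ and $r'$ are proportional on $F$. ∎

## 4. Fans

Let $G$ be the $4\times4$ matrix of the tetrahedron. Put $C=\operatorname{adj}G$, $y=Ck$ and $Q=k\cdot y$. The tetrahedron is nondegenerate exactly when $Q>0$. In that case $y_a$ has the sign of $h_F$, where $F$ is opposite to the vertex $a$, and we write
$$B(r)=\sum_e\beta_e(r)\ell_e(r).$$

The off-diagonal entries of $C$ are nonnegative, and they are positive for generic $\eta$. For example,
$$C_{12}=\eta_{12}(1-\eta_{34}^2)+\eta_{13}\eta_{23}+\eta_{14}\eta_{24}+\eta_{34}(\eta_{13}\eta_{24}+\eta_{14}\eta_{23}).$$

### The construction

We describe fans with apex $4$; other apexes are treated symmetrically. In this section $\{i,j,p\}=\{1,2,3\}$.

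Take any $r\in\mathbb R^4_{>0}$, possibly degenerate. Let $\tau>0$ be such that $\tau r_4$ is less than the altitude from $4$ in each of the three triangles $ij4$.

Place the triangle $ij4$ with its edge $ij$ in a horizontal plane $\Pi$ and its vertex $4$ at height $\tau r_4$. Let $O$ be the projection of $4$ to $\Pi$, and let $\bar4$ be the mirror image of $4$. Let $T_{ij}$ be the tetrahedron $ij4\bar4$. Its lengths come from the radii $(r_i,r_j,r_4,r_4)$, with $\eta_{4\bar4}=2\tau^2-1$.

The *fan* $(r,\tau)$ consists of the three tetrahedra $T_{ij}$. We attach the following data to it.

- $\beta_{ij}$ is half the dihedral angle of $T_{ij}$ at $ij$. It is acute and increases with $\tau$.
- $\beta_{i4}$ is the sum of the dihedral angles of $T_{ij}$ and $T_{ip}$ at $i4$.
- $\Omega$ is the sum of the three dihedral angles at $4\bar4$.
- $\kappa_4=\tau(\Omega-2\pi)$, and $\kappa_1=\kappa_2=\kappa_3=0$.

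The centre $c_{ij}$ of $T_{ij}$ lies in $\Pi$. Its signed distance to the face $F=ij4$ is therefore
$$g_F=h_{F,ij}\tan\beta_{ij}\ge0.$$
Put $g_{123}=0$. Let $\xi_{ij}$ be the signed distance from $c_{ij}$ to the face $i4\bar4$. Put
$$b_i=|iO|=\sqrt{\ell_{i4}^2-\tau^2r_4^2},\qquad m_i=\tau(\xi_{ij}+\xi_{ip})/b_i.$$

Now fix $\tau$ and vary $r$. On the isosceles face $i4\bar4$, the gradient of $f$ is $(f_i-f_4)/b_i$ times the unit vector from $O$ to $i$. This unit vector has product $\tau r_4/\ell_{i4}$ with the outer normal of $i4$, and product $-1$ with the outer normal of $4\bar4$. Applying (8) to the $T_{ij}$ gives
$$\begin{aligned}
\dot\beta_e&=-\sum_{F\supset e}g_F\langle\nabla_Ff,\nu_{F,e}\rangle-\begin{cases}m_i\dfrac{r_4}{\ell_{i4}}(f_i-f_4),&e=i4,\\[2pt]0,&e=ij,\end{cases}\\
\dot\kappa_4&=\sum_{i=1}^3m_i(f_i-f_4).
\end{aligned}\tag{9}$$
Here $F$ runs over the faces of the original tetrahedron.

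Define $E(r,\tau)=\sum_e\beta_e\ell_e+\kappa_4r_4$. The Schläfli formulas of the $T_{ij}$ add up to $\sum_e\ell_e\,d\beta_e+\tau r_4\,d\Omega=0$. Hence
$$dE=\sum_{a=1}^4\Bigl(\sum_{b\ne a}\beta_{ab}u_{ab}+\kappa_a\Bigr)dr_a+r_4(\Omega-2\pi)\,d\tau.\tag{10}$$

For nondegenerate $r$, define $\tau(r)$ so that $\tau(r)r_4$ is the altitude of the tetrahedron from $4$.

**Lemma 2.** *Let $r$ be nondegenerate. Suppose that $y_4<0$, or that $\eta$ is generic and $y_4=0$. Then the fan $(r,\tau(r))$ exists, has $\Omega=2\pi$, and its $\beta_e$ are the true dihedral angles. At this fan $\partial\Omega/\partial\tau>0$. Moreover, all $m_i$ are positive if $y_4<0$, and all vanish if $y_4=0$.*

*Proof.* Put $h=-h_{123}\ge0$. In a plane perpendicular to $ij$ we see that
$$h_{123,ij}\cos\beta_{ij}=h_{ij4,ij}+h\sin\beta_{ij}>0.$$
So the three dihedral angles at the base are acute, and the foot $O$ of the altitude is interior to the base. The upper halves of the $T_{ij}$ then partition the tetrahedron. This proves the first assertion.

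Let $\theta_{ij}$ be the angle at $i$ in the triangle $ijO$. Since $\theta_{ij}+\theta_{ip}<\pi$, the number $\chi_i=\cot\theta_{ij}+\cot\theta_{ip}$ is positive. The cosine law gives $\partial\Omega/\partial b_i=-\chi_i/b_i$. Each $b_i$ has negative derivative in $\tau$, so $\partial\Omega/\partial\tau>0$.

The point $c_{ij}$ is where the perpendicular from $c$ to the face $ij4$ meets $\Pi$. Thus $c_{ij}=c_{123}+h\tan\beta_{ij}\,\nu_{123,ij}$, where $c_{123}$ is the centre of the base. The contributions of $c_{123}$ cancel in $\xi_{ij}+\xi_{ip}$. Using $\tan\beta_{ij}=\tau r_4/(b_i\sin\theta_{ij})$, we get
$$\xi_{ij}+\xi_{ip}=h(\tan\beta_{ij}\cos\theta_{ij}+\tan\beta_{ip}\cos\theta_{ip})=h\,\tau r_4\,\chi_i/b_i.$$
This proves the last assertion. ∎

### Fans with nonnegative coefficients

For the rest of this section and in Section 5, $\eta$ is generic. Define subsets of $\mathbb R^4_{>0}$ by
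$$Z_0=\{r:y_a\ge0\text{ for all }a\},\qquad Z_a=\{r:y_a\le0\}\quad(a=1,\dots,4).$$
They are convex in the coordinates $k$.

If $Z_a$ is nonempty, then $C_{aa}<0$, and expansion along row $a$ gives
$$\det G=C_{aa}-\sum_{b\ne a}\eta_{ab}C_{ab}<0.$$
In this case put $\tau_a=\sqrt{\det G/C_{aa}}$.

Part (i) of the next lemma is closely related to [HX, §2].

**Lemma 3.**

*(i) The sets $Z_1,\dots,Z_4$ are pairwise disjoint, and every $r\in Z_0$ is nondegenerate. For nondegenerate $r\in Z_4$ we have $\tau(r)\le\tau_4$, with equality if $y_4=0$.*

*(ii) For every $r\in Z_4$ and $0<\tau\le\tau_4$, the fan $(r,\tau)$ exists and all $m_i\ge0$.*

*(iii) If in addition $r$ is nondegenerate, then $E(r,\tau)\ge B(r)$.*

*Proof.* (i) If $y_1,y_2\le0$, then $-C_{11}k_1>C_{12}k_2$ and $-C_{22}k_2>C_{12}k_1$. This contradicts Jacobi's identity
$$C_{11}C_{22}-C_{12}^2=(1-\eta_{34}^2)\det G<0.$$
So at most one $y_a$ vanishes at a point of $Z_0$, and $Q=k\cdot y>0$ there. Finally, (4) and (5) give
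$$\tau(r)^2=\frac{Q}{Q_{123}}=\tau_4^2-\frac{y_4^2}{|C_{44}|\,Q_{123}}.$$

(ii) Decrease $k_4$ until $y_4=0$, and call the resulting radii $r^0$. By (i) and Lemma 2, the fan $(r^0,\tau_4)$ exists and has all $m_i=0$.

The altitude of $ij4$ from $4$, divided by $r_4$, equals $\sqrt{Q_{ij4}/Q_{ij}}$. This increases with $k_4$, so the fan $(r,\tau)$ exists too.

Fix $i$. The point $c_{ij}$ is the centre of the triangle $ijO$ with respect to the radii $(r_i,r_j,r_4)$ and the matrix
$$\tilde G=\begin{pmatrix}1&-\eta_{ij}&-\eta_{i4}\\-\eta_{ij}&1&-\eta_{j4}\\-\eta_{i4}&-\eta_{j4}&1-\tau^2\end{pmatrix}.$$
Also, $\xi_{ij}$ is its signed distance to the side $iO$. Put $A=\tau^2+\eta_{i4}^2-1$, and introduce the positive numbers
$$P_j=\eta_{j4}+\eta_{ij}\eta_{i4},\quad S_j=1-\eta_{ij}^2,\quad X=k_4+\eta_{i4}k_i,\quad Y_j=k_j+\eta_{ij}k_i.$$
Direct expansion gives
$$\det\tilde G_{iO}=-A,\qquad\det\tilde G=-(AS_j+P_j^2),\qquad\tilde N_j=P_jX-AY_j.$$

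If $A\le0$, then $\xi_{ij}$ and $\xi_{ip}$ are positive by (4), and we are done.

Suppose $A>0$. Put $z_j=\tilde N_j/\sqrt{AS_j+P_j^2}$ and $q=\tilde Q_{iO}=(b_ik_ik_4)^2$. Identity (5) reads $A\tilde Q_{ijO}=(AS_j+P_j^2)(q-z_j^2)$. Hence by (4),
$$\xi_{ij}=\sqrt{A/q}\;\frac{z_j}{\sqrt{q-z_j^2}}.$$
This is an odd increasing function of $z_j$, and the same function gives $\xi_{ip}$ in terms of $z_p$. So $m_i$ has the sign of $(z_j+z_p)/\sqrt A$. Now
$$\frac{z_j}{\sqrt A}=\frac{P_jX}{\sqrt{A(AS_j+P_j^2)}}-\frac{Y_j}{\sqrt{S_j+P_j^2/A}}$$
increases with $k_4$ and decreases with $A$. The sum $(z_j+z_p)/\sqrt A$ vanishes at $(r^0,\tau_4)$. Passing from there to $(r,\tau)$ does not decrease $k_4$ or increase $A$. Hence $m_i\ge0$.

(iii) Suppose $\Omega(r,\tau)=2\pi$. Then the three triangles $ijO$ fit together in $\Pi$. With the vertex $4$ above $O$, they form a tetrahedron with edge lengths $\ell_e(r)$ and altitude $\tau r_4$. So $\tau=\tau(r)$.

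Together with Lemma 2, this shows that $\Omega-2\pi$ has the sign of $\tau-\tau(r)$ on $(0,\tau_4]$. By (10), $E(r,\cdot)$ is smallest at $\tau(r)$, where it equals $B(r)$. ∎

## 5. Two monotonicity lemmas

A *state* is one of the following:

- a point $r\in Z_0$, with its true dihedral angles, $\kappa=0$, $m=0$ and $g_F=h_F$;
- a fan $(r,\tau)$ with apex $a$, where $r\in Z_a$ and $0<\tau\le\tau_a$.

For both kinds, the variation formula (9) holds with the appropriate apex, and **all its coefficients $g_F$ and $m_i$ are nonnegative**. The numbers $\beta_e$ and $\kappa_a$ are invariant under scaling of $r$.

Every $r\in\mathbb R^4_{>0}$ has a *canonical state*. It is the true tetrahedron if $r\in Z_0$, and the fan $(r,\tau_a)$ if $r\in Z_a$. By Lemmas 2 and 3, the two choices give the same $\beta$ and $\kappa$ on $Z_0\cap Z_a$. We obtain continuous functions $\beta^*$, $\kappa^*$ and
$$E^*=\sum_e\beta_e^*\ell_e+\sum_a\kappa_a^*r_a.$$
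By (10), the Schläfli formula and Lemma 3(iii),
$$\frac{\partial E^*}{\partial r_i}=\sum_{j\ne i}\beta^*_{ij}u_{ij}+\kappa_i^*,\qquad E^*(r)\ge B(r)\ \text{ for nondegenerate }r.\tag{11}$$

All paths below are piecewise real-analytic on compact intervals. Each therefore splits into finitely many arcs lying in one of $Z_0,\dots,Z_4$, and we may check monotonicity on each arc.

For a state $\sigma$ and any $r'\in\mathbb R^4_{>0}$, put
$$\Lambda(\sigma;r')=\sum_e\beta_e(\sigma)\ell_e(r')+\sum_a\kappa_a(\sigma)r'_a.$$

**Lemma 4.** *Along the segment from $r'$ to $r$, the function $\Lambda(\,\cdot\,;r')$ is nondecreasing on canonical states. If $r,r'\in Z_4$, it is also nondecreasing on the fans $(r(t),\tau)$, for each fixed $\tau\in(0,\tau_4]$.*

*Proof.* Label the apex, if there is one, by $4$. By (9),
$$\dot\Lambda=\sum_Fg_FJ_F+r_4(t)\sum_{i=1}^3m_i(f_i-f_4)\left(\frac{r_4'}{r_4(t)}-\frac{\ell_{i4}(r')}{\ell_{i4}(r(t))}\right).\tag{12}$$
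The first sum is nonnegative by Lemma 1.

The function $\ell_{i4}$ is homogeneous and strictly increasing in each radius. So the last bracket has the sign of $r_4'/r_4(t)-r_i'/r_i(t)$. For $t>0$ this is the sign of $f_i-f_4$. Hence the second sum is nonnegative too. ∎

**Lemma 5.** *Let $(r,\tau)$ be a fan state with apex $4$, and let $i\ne4$. If $\hat r\ge r$ componentwise and $\hat r_i=r_i$, then*
$$\sum_{j\ne i}\beta_{ij}(r,\tau)\,u_{ij}(\hat r)\le\frac{\partial E^*}{\partial r_i}(\hat r).$$

*Proof.* Fix $w_j=u_{ij}(\hat r)$, and consider the function
$$W=\sum_{j\ne i}w_j\beta_{ij}+\kappa_i$$
on states. By (11), it suffices to join $(r,\tau)$ to the canonical state of $\hat r$ by a path on which $W$ does not decrease.

At a given state, call $j\ne i$ *maximal* if it maximizes $u_{ij}/w_j$. If the maximum is $\lambda$, then $\lambda w_j=u_{ij}$, and $\lambda w_p\ge u_{ip}$ for all $p\ne i$.

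*Claim 1. At any state, $\partial W/\partial r_j\ge0$ for maximal $j$.*

Use (9) with $f_j=1$ and the other values of $f$ equal to zero. On a face $F=ijp$ we have $\nabla_Ff=-\nu_{F,ip}/H$, where $H$ is the altitude of $F$ from $j$. Let $\gamma$ be the angle of $F$ at $i$. By (6), this face contributes
$$\frac{g_F}{H}(w_p-w_j\cos\gamma)\ge\frac{g_F}{\lambda H}(u_{ip}-u_{ij}\cos\gamma)\ge0.$$
The face containing $i$ but not $j$ contributes nothing.

It remains to consider the terms involving $m$. If the apex is $j$, they contribute $w_jm_ir_j/\ell_{ij}\ge0$. If the apex is $i$, they contribute $m_j(1-w_jr_i/\ell_{ij})\ge0$. Otherwise they contribute nothing. This proves Claim 1.

*Claim 2. At a fan state with apex $4$ where $4$ is maximal, $\partial W/\partial\tau\ge0$.*

Here $\kappa_i=0$, and $\partial_\tau\beta_{ij}>0$ for $j\ne4$. Using (10) and then (9),
$$\lambda\,\partial_\tau W\ge\sum_{j\ne i}u_{ij}\,\partial_\tau\beta_{ij}=\partial_\tau\partial_{r_i}E=r_4\,\partial_{r_i}\Omega=\frac{r_4m_i}{\tau r_i}\ge0.$$
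This proves Claim 2.

*The path.* We have $\partial u_{ij}/\partial r_j=-(1-\eta_{ij}^2)r_ir_j/\ell_{ij}^3<0$. So for $\lambda\ge1$ we can define radii $r^\lambda$, with $r\le r^\lambda\le\hat r$, by
$$r_i^\lambda=r_i,\qquad u_{ij}(r^\lambda)=\min\{u_{ij}(r),\lambda w_j\}\quad(j\ne i).$$
As $\lambda$ decreases from $\max_ju_{ij}(r)/w_j$ to $1$, this path runs from $r$ to $\hat r$. Its coordinates are nondecreasing, and only maximal coordinates move.

Let $\lambda_0=u_{i4}(r)/w_4\ge1$. We lift the path to states in three stages.

1. While $\lambda\ge\lambda_0$, the fourth radius is fixed, so $r^\lambda\in Z_4$. Use the fans $(r^\lambda,\tau)$.
2. At $\lambda=\lambda_0$, the index $4$ is maximal. Raise $\tau$ to $\tau_4$, which reaches the canonical state.
3. For $\lambda\le\lambda_0$, use canonical states.

By the two claims, $W$ never decreases. ∎

## 6. Proof of Theorem C

### The inequality

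First let $\eta$ be generic. Up to relabelling there are three cases.

*Case 1: $r\in Z_0$.* Lemma 4 for canonical states and (11) give
$$\sum_e\beta_e(r)\ell_e(r')\ge E^*(r')\ge B(r').$$

*Case 2: $y_4(r)<0$ and $r'\in Z_4$.* Put $\tau=\tau(r)$. By Lemmas 2, 4 and 3(iii), for every $t\in[0,1]$,
$$\sum_e\beta_e(r)\ell_e(r')=\Lambda((r,\tau);r')\ge\Lambda((r(t),\tau);r')\ge E(r',\tau)\ge B(r').\tag{13}$$

*Case 3: $y_4(r)<0$ and $y_4(r')>0$.* For $0\le s\le s_1:=r_4'/r_4$, let $\hat r(s)=\max(r',sr)$, taken componentwise. Then $\hat r(0)=r'$.

At $s=s_1$ we have $\hat r\ge s_1r$, with equality in the fourth coordinate. Hence $y_4(\hat r(s_1))\le y_4(s_1r)<0$. Choose $s_0\in(0,s_1)$ with $y_4(\hat r(s_0))=0$, and put $r''=\hat r(s_0)$. Then $r''\in Z_0\cap Z_4$, so $r''$ is nondegenerate and $E^*(r'')=B(r'')$.

Consider
$$\psi(s)=\sum_e\beta_e(r)\ell_e(\hat r(s))-E^*(\hat r(s)).$$
A coordinate $\hat r_i$ increases only when $i\ne4$ and $\hat r_i=sr_i$. Lemma 5, applied to the fan $(sr,\tau(r))$, therefore shows that $\psi$ is nonincreasing. By (11) and Case 2,
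$$D(r,r')\ge\psi(0)\ge\psi(s_0)=D(r,r'')\ge0.\tag{14}$$

This proves (2) for generic $\eta$. Nondegeneracy is an open condition, so (2) follows for all $\eta\in[0,1]^6$ by continuity.

### Strictness

Let $\eta\in[0,1]^6$, and suppose that $r$ and $r'$ are not proportional.

Suppose first that all $y_a(r)\ge0$. Then all $h_F\ge0$ at $r$. At least two are positive, because the centre is not a vertex. The radii $r$ and $r'$ cannot be proportional on both of these faces. By (8) and Lemma 1,
$$\frac{d}{dt}\Big|_{t=1}D(r(t),r')=\sum_Fh_FJ_F>0.$$
Hence $D(r,r')>D(r(t),r')\ge0$ for $t$ slightly less than $1$.

Suppose instead that $y_4(r)<0$. Approximate $\eta$ by a sequence of generic weights with $y_4(r)<0$. For each of them take $r''=r'$ in Case 2, and take $r''$ as constructed in Case 3.

These points lie between $r'$ and $\max(r',s_1r)$. So a subsequence converges to some $r^\infty\in\mathbb R^4_{>0}$, which either equals $r'$ or satisfies $y_4(r^\infty)=0$. In both cases $r^\infty$ is not proportional to $r$.

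Let $r(t)$ now be the segment from $r^\infty$ to $r$, and let $\tau=\tau(r)$. By Lemma 2, the fans $(r(t),\tau)$ exist for the weight $\eta$ when $t$ is near $1$. For such $t$, passing to the limit in (13) and (14) gives
$$D(r,r')\ge\Lambda((r,\tau);r^\infty)-\Lambda((r(t),\tau);r^\infty).$$
Formula (12), with $r^\infty$ in place of $r'$, holds for any fan. At $t=1$ all $g_F\ge0$, all $m_i>0$ by Lemma 2, and $f_i\ne f_4$ for some $i$. So $\dot\Lambda(1)>0$, and $D(r,r')>0$. ∎

## 7. The local statement and the counterexample

### Proof of Theorem A(d)

Consider one tetrahedron along a line $r+sv$, where $f_i=v_i/r_i$ is not constant. We claim that at $s=0$,
$$\ddot B<\sum_e\beta_e\ddot\ell_e.\tag{15}$$

If all $y_a(r)\ge0$, put $E=B$, $g_F=h_F$ and $m=\kappa=0$. Otherwise, say $y_4(r)<0$, and let $E$ be the fan function at the fixed level $\tau(r)$. By (10) and Lemma 2, $B\le E$ near $r$, with equality at $r$. In both cases,
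$$\ddot B\le\ddot E=\sum_e\beta_e\ddot\ell_e+\sum_e\dot\beta_e\dot\ell_e+\dot\kappa_4\dot r_4.$$

Differentiating $\sum_{e\subset F}\ell_e\nu_{F,e}=0$ and using (7) gives $\sum_e\dot\ell_e\nu_{F,e}=\sum_e\ell_eh_{F,e}\nabla_ef$. Therefore, by (9),
$$\sum_e\dot\beta_e\dot\ell_e+\dot\kappa_4\dot r_4=-\sum_Fg_F\sum_{e\subset F}\ell_eh_{F,e}|\nabla_ef|^2-\sum_{i=1}^3\frac{m_ir_4d_{i4}}{\ell_{i4}}(f_i-f_4)^2.$$
This is negative. In the first case at least two $g_F$ are positive, and in the second all $m_i$ are positive. This proves (15).

On $M$, put $\mathcal S=\sum_eK_e\ell_e=2\pi\sum_e\ell_e-\sum_TB_T$. By the Schläfli formula, $\partial\mathcal S/\partial r_i=K_i$. By (15) and (1), in every direction not proportional to $r$,
$$\ddot{\mathcal S}>\sum_eK_e\ddot\ell_e\ge0.$$
By homogeneity, the Hessian of $\mathcal S$ annihilates the radial direction at every point. So on a convex neighbourhood of $r$ it is positive semidefinite, with exactly the radial direction as kernel. Two points of this neighbourhood with equal gradients are therefore proportional. ∎

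### Proof of Proposition B

Triangulate $S^3$ as the join of a pentagon and a square, and take $\Phi\equiv\pi/2$. Then $G$ is the identity, and all radii give packings. The inner face normals of a tetrahedron are the projections of the basis vectors to $k^\perp$. So for $\{i,j,p,q\}=\{1,2,3,4\}$,
$$\cos\beta_{ij}=\frac{k_pk_q}{\sqrt{(|k|^2-k_p^2)(|k|^2-k_q^2)}}.$$

Give the pentagon vertices radius $1$, and give the square vertices radii $2s,s,2s,s$ in cyclic order. Each square edge lies in five tetrahedra; let $K_\square$ be its curvature. Each *mixed* edge, joining the square to the pentagon, lies in four tetrahedra.

Let $\delta(s)$ be the scalar curvature at a square vertex of radius $2s$ minus that at a square vertex of radius $s$. Then
$$\delta(s)=\tfrac{2}{\sqrt5}K_\square+(\text{terms }\pm K_{ij}u_{ij}\text{ from mixed edges, with }i\text{ on the square}).$$

As $s\to0$, the angles at square edges tend to $\pi/2$, and the factors $u_{ij}$ in the mixed terms tend to $0$. So $\delta\to-\pi/\sqrt5$.

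As $s\to\infty$, the angles at square edges tend to $0$. The angles at mixed edges tend to $\pi/2$, so the curvatures of those edges tend to $0$. Hence $\delta\to4\pi/\sqrt5$.

Thus $\delta(s)=0$ for some $s$, and then all four square vertices have the same scalar curvature. Rotating the square by one step gives a second packing with the same scalar curvature at every vertex. It is not proportional to the first. ∎
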